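\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\re}{\operatorname{Re}}

\title{Schoenberg's theorem for real and complex Hilbert spheres by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a locally compact group. Berg, Peron and Porcu showed that a continuous function $f$ defines a positive definite kernel $f(\xi\cdot\eta,u^{-1}v)$ on the product of the complex Hilbert sphere and $L$ exactly when
$$
f(z,u)=\sum_{m,n=0}^\infty\varphi_{m,n}(u)z^m\overline z^n,
$$
with continuous positive definite coefficients that are summable at the neutral element. They deduced this from a theorem of Christensen and Ressel, which rests on Choquet theory. We give a short direct proof, which includes that theorem: we restrict the kernel to a torus, average it against a product of Poisson kernels, and apply the law of large numbers. We then show that the coefficient functions of the finite dimensional spheres converge to the $\varphi_{m,n}$ uniformly on all of $L$.

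The real Hilbert sphere is treated in the same way.
\end{abstract}

\section{Introduction and main results}

Schoenberg \cite{S} proved in 1942 that the continuous functions of the scalar product which are positive definite on spheres of all dimensions are the power series with non-negative summable coefficients. The purpose of this paper is an elementary proof of the extension of this result to products of the complex Hilbert sphere with a group, Theorem~\ref{thm:main} below. We begin with the notation and the real case.

A kernel $K:Y\times Y\to\C$ on a set $Y$ is positive definite if
$$
\sum_{i,j}K(y_i,y_j)c_i\overline{c_j}\ge0
$$
for all finite families $y_i\in Y$, $c_i\in\C$. Sums, products, complex conjugates and pointwise limits of such kernels are again positive definite, see \cite[Chapter 3]{BCR}. Throughout, $L$ is a locally compact group with neutral element $e$. A function $\varphi:L\to\C$, continuous or not, is called positive definite if the kernel $\varphi(u^{-1}v)$ is. The continuous ones form the class $\mathcal P(L)$. The supremum norm is written $\|\cdot\|$.

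Let $\S^d$ and $\S^\infty$ be the unit spheres of $\R^{d+1}$ and $\ell_2(\R)$. For $d\le\infty$, a continuous function $f:[-1,1]\times L\to\C$ is said to be in $\mathcal P(\S^d,L)$ if
\begin{equation}\label{eq:kernel}
((\xi,u),(\eta,v))\mapsto f(\xi\cdot\eta,u^{-1}v)
\end{equation}
is positive definite on $\S^d\times L$. Since the condition involves only finitely many vectors at a time, $\mathcal P(\S^\infty,L)$ is the intersection of the classes with $d<\infty$.

For $2\le d<\infty$ and $\lambda=(d-1)/2$, let $c_n(d,x)=C_n^{(\lambda)}(x)/C_n^{(\lambda)}(1)$ be the normalized Gegenbauer polynomials. They are orthogonal for the weight $(1-x^2)^{d/2-1}$ and have leading coefficient $2^n(\lambda)_n/(2\lambda)_n$, where $(a)_n=a(a+1)\cdots(a+n-1)$, cf. \cite{AAR}. The next two theorems are due to Schoenberg for trivial $L$ and to Berg and Porcu in general.

\begin{thm}\label{thm:realfin}{\rm (Theorem 3.3 in \cite{BP})}
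For $2\le d<\infty$, the class $\mathcal P(\S^d,L)$ consists of the sums
$$
f(x,u)=\sum_{n=0}^\infty\varphi_{n,d}(u)c_n(d,x)
$$
with $\varphi_{n,d}\in\mathcal P(L)$ and $\sum_n\varphi_{n,d}(e)<\infty$. Such a series converges uniformly, so it is the orthogonal expansion of $f(\cdot,u)$.
\end{thm}

\begin{thm}\label{thm:real}{\rm (Theorem 3.10 in \cite{BP})}
The class $\mathcal P(\S^\infty,L)$ consists of the sums
\begin{equation}\label{eq:real}
f(x,u)=\sum_{n=0}^\infty\varphi_n(u)x^n
\end{equation}
with $\varphi_n\in\mathcal P(L)$ and $\sum_n\varphi_n(e)<\infty$. Such a series converges uniformly on $[-1,1]\times L$.
\end{thm}

Berg, Peron and Porcu \cite[Theorem 1.3]{BPP} proved that $\varphi_{n,d}\to\varphi_n$ uniformly on compact sets as $d\to\infty$. In fact the convergence is uniform on $L$, even after summing over $n$.

\begin{thm}\label{thm:reallim}
If $f\in\mathcal P(\S^\infty,L)$, then $\varphi_n(u)=\partial_x^nf(0,u)/n!$, and for $d\ge2$
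$$
\sum_{n=0}^\infty\|\varphi_{n,d}-\varphi_n\|\le2\sum_{n=0}^\infty\min\Big(1,\frac{n(n-1)}{2(d+1)}\Big)\varphi_n(e).
$$
The right-hand side tends to $0$ as $d\to\infty$.
\end{thm}

Section 2 contains proofs of Theorems~\ref{thm:real} and~\ref{thm:reallim}.

\bigskip

We turn to the complex case. Let $\Omega_{2q}$ and $\Omega_\infty$ be the unit spheres of $\C^q$ and $\ell_2(\C)$, with $\xi\cdot\eta=\sum_l\xi_l\overline{\eta_l}$. Let $\D$ be the open unit disc and $\T$ the unit circle. The classes $\mathcal P(\Omega_{2q},L)$ and $\mathcal P(\Omega_\infty,L)$ of continuous functions $f:\overline\D\times L\to\C$ are defined by positive definiteness of \eqref{eq:kernel} as before, and again $\mathcal P(\Omega_\infty,L)=\bigcap_{q\ge2}\mathcal P(\Omega_{2q},L)$.

For $q\ge2$ and $m\ge n\ge0$ the disc polynomials are
\begin{equation}\label{eq:disc}
R^{q-2}_{m,n}(z)=\overline{R^{q-2}_{n,m}(z)}=z^{m-n}\sum_{j=0}^n\frac{(-n)_j(m+q-1)_j}{j!\,(q-1)_j}(1-|z|^2)^j.
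\end{equation}
They are orthogonal on $\D$ for the weight $(1-|z|^2)^{q-2}$. The finite dimensional result goes back to Menegatto and Peron \cite{MP} for trivial $L$.

\begin{thm}\label{thm:cpfin}{\rm (Theorem 6.1 in \cite{BPP0})}
For $2\le q<\infty$, the class $\mathcal P(\Omega_{2q},L)$ consists of the sums
$$
f(z,u)=\sum_{m,n=0}^\infty\varphi^{q-2}_{m,n}(u)R^{q-2}_{m,n}(z)
$$
with $\varphi^{q-2}_{m,n}\in\mathcal P(L)$ and $\sum_{m,n}\varphi^{q-2}_{m,n}(e)<\infty$. Such a series converges uniformly, so it is the orthogonal expansion of $f(\cdot,u)$.
\end{thm}

Our main subject is the following theorem of Berg, Peron and Porcu.

\begin{thm}\label{thm:main}{\rm (Theorem 1.5 in \cite{BPP})}
For a continuous function $f:\overline\D\times L\to\C$ the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $f\in\mathcal P(\Omega_\infty,L)$.
\item[{\rm (ii)}] There are $\varphi_{m,n}\in\mathcal P(L)$ with $\sum_{m,n}\varphi_{m,n}(e)<\infty$ and
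\begin{equation}\label{eq:main}
f(z,u)=\sum_{m,n=0}^\infty\varphi_{m,n}(u)z^m\overline z^n
\end{equation}
for all $z\in\overline\D$ and $u\in L$.
\end{enumerate}
In this case the series converges uniformly on $\overline\D\times L$.
\end{thm}

From it we derive a sharper form of \cite[Theorem 1.6]{BPP}, where the convergence $\varphi^{q-2}_{m,n}\to\varphi_{m,n}$ was obtained uniformly on compact sets.

\begin{thm}\label{thm:cplim}
If $f\in\mathcal P(\Omega_\infty,L)$, then $\varphi_{m,n}(u)=\partial_z^m\partial_{\overline z}^nf(0,u)/(m!\,n!)$, and for $q\ge2$
$$
\sum_{m,n=0}^\infty\|\varphi^{q-2}_{m,n}-\varphi_{m,n}\|\le2\sum_{m,n=0}^\infty\min\Big(1,\frac{mn}{q}\Big)\varphi_{m,n}(e).
$$
The right-hand side tends to $0$ as $q\to\infty$.
\end{thm}

For trivial $L$, Theorem~\ref{thm:main} was proved by Christensen and Ressel \cite{CR} using Choquet theory. Series in $z$ and $\overline z$ with non-negative coefficients had appeared earlier in Herz's description \cite{H} of the functions which operate on positive definite functions on abelian groups; see the survey \cite{Kh}. The proof in \cite{BPP} takes the theorem of Christensen and Ressel as known and reaches general $L$ by polarization. The limit relations are obtained there from differentiability theorems and Rodrigues formulas.

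The proof of Theorem~\ref{thm:main} given here uses no earlier representation theorem and no orthogonal polynomials. Let $T_1,\ldots,T_N$ be independent random points of $\T$ whose density is the Poisson kernel at $z\in\D$, and put
$$
f_N(z,u)=\E\,f\Big(\frac{T_1+\cdots+T_N}{N},u\Big).
$$
Then $f_N\to f$ by the law of large numbers. Moreover, $f_N$ is already a series of the form \eqref{eq:main}, because its coefficients are sums of Fourier coefficients of a positive definite function on $\T^N\times L$. It only remains to pass to the limit.

Several of the ingredients have a history. Approximation by such expectations is Bernstein's idea \cite{Be}, and in the real case our $f_N$ are his polynomials. Khoshnevisan \cite{Ko} used the law of large numbers to prove a different theorem of Schoenberg, the one on radial functions. The closest work that we know is that of Damase and Pascoe \cite[Section 4]{DP}, who prove Theorem~\ref{thm:real} for trivial $L$ by discretizing and estimating Krawtchouk polynomials, the spherical functions of the cube. Our real proof also works on the cube, but the averaging makes such estimates unnecessary. Obtaining the coefficients by compactness follows \cite{S} and \cite{BP}. Finally, the proof of Theorem~\ref{thm:reallim} starts from the familiar expansion of $x^n$ in Gegenbauer polynomials, used in this setting in \cite{Bi} and \cite{MNPR}.

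Theorems~\ref{thm:main} and~\ref{thm:cplim} are proved in Section 3. A reader interested only in Theorem~\ref{thm:main} can go there directly after Lemma~\ref{lem:limit}.

\section{Proofs for the real Hilbert sphere}

The preparations are the same for both spheres, so let $X$ stand for $[-1,1]$ or $\overline\D$. We recall two standard facts.

First, a positive definite function $\varphi$ on $L$ satisfies
\begin{equation}\label{eq:CS}
|\varphi(u)|\le\varphi(e),\qquad|\varphi(u)-\varphi(v)|^2\le2\varphi(e)\big(\varphi(e)-\re\varphi(u^{-1}v)\big).
\end{equation}
Indeed, write the matrix of the kernel at the points $e,u,v$ as the Gram matrix of vectors $h_e,h_u,h_v$, and apply the Cauchy--Schwarz inequality to $h_e\cdot h_u$ and $h_e\cdot(h_u-h_v)$.

Second, put $M(t)=(t_1+\cdots+t_N)/N$ for $t\in\C^N$. If $T=(T_1,\ldots,T_N)$ has independent coordinates with values in $X$ and mean $z$, then $\E|M(T)-z|^2\le1/N$. Chebyshev's inequality therefore gives the weak law of large numbers:
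\begin{equation}\label{eq:LLN}
\lim_{N\to\infty}\E\,g(M(T))=g(z)\quad\mbox{for every continuous }g:X\to\C.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $f:X\times L\to\C$ be continuous and let $C<\infty$. Suppose that for each $N\ge1$ there are positive definite functions $\psi^N_{m,n}$ on $L$ with $\sum_{m,n}\psi^N_{m,n}(e)\le C$, and that
\begin{equation}\label{eq:approx}
f(z,u)=\lim_{N\to\infty}\sum_{m,n=0}^\infty\psi^N_{m,n}(u)z^m\overline z^n,\qquad z\in X,\ |z|<1,\ u\in L.
\end{equation}
Then \eqref{eq:main} holds on $X\times L$ for some $\varphi_{m,n}\in\mathcal P(L)$ with $\sum_{m,n}\varphi_{m,n}(e)\le C$.
\end{lemma}

\begin{proof}
We have $|\psi^N_{m,n}(u)|\le C$. By Tychonoff's theorem there is a subnet along which $\psi^N_{m,n}(u)$ has a limit $\varphi_{m,n}(u)$ for all $m,n,u$. The functions $\varphi_{m,n}$ are positive definite and $\sum\varphi_{m,n}(e)\le C$, so the series in \eqref{eq:main} converges uniformly on $X\times L$.

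For $|z|<1$ the series in \eqref{eq:approx} have the common convergent majorant $\sum C|z|^{m+n}$. We may thus take the limit term by term, and \eqref{eq:main} follows for these $z$. It extends to all $z\in X$, because both sides are continuous in $z$.

It remains to see that $\varphi_{m,n}$ is continuous. Taking $z=1$ in \eqref{eq:main} gives
$$
\sum_{m,n=0}^\infty\big(\varphi_{m,n}(e)-\re\varphi_{m,n}(u)\big)=f(1,e)-\re f(1,u).
$$
The terms are non-negative and the right-hand side tends to $0$ as $u\to e$. Hence every term tends to $0$, and \eqref{eq:CS} shows that $\varphi_{m,n}$ is continuous on $L$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:real}:}

A series \eqref{eq:real} converges uniformly by \eqref{eq:CS}. Each kernel $\varphi_n(u^{-1}v)(\xi\cdot\eta)^n$ is a product of positive definite kernels, so the sum lies in $\mathcal P(\S^\infty,L)$.

Conversely, let $f\in\mathcal P(\S^\infty,L)$. Consider the group $Q=\{-1,1\}^N$ under coordinatewise multiplication. With $t^k=t_1^{k_1}\cdots t_N^{k_N}$, put
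$$
a_k(u)=2^{-N}\sum_{t\in Q}f(M(t),u)\,t^k,\qquad k\in\{0,1\}^N.
$$
For $s,t\in Q$ the unit vectors $s/\sqrt N$ and $t/\sqrt N$ have scalar product $M(st)$. Hence $a_k$ is positive definite:
$$
\sum_{i,j}a_k(u_i^{-1}u_j)c_i\overline{c_j}=4^{-N}\sum_{s,t\in Q}\sum_{i,j}f(M(st),u_i^{-1}u_j)\,c_is^k\,\overline{c_jt^k}\ge0.
$$
For $x\in[-1,1]$ let $T_1,\ldots,T_N$ be independent random signs with mean $x$. Then
$$
\E\,f(M(T),u)=\sum_{t\in Q}f(M(t),u)\prod_{l=1}^N\frac{1+xt_l}{2}=\sum_{k\in\{0,1\}^N}a_k(u)x^{k_1+\cdots+k_N}.
$$
The choice $x=1$ shows that $\sum_ka_k(e)=f(1,e)$, and by \eqref{eq:LLN} the left-hand side tends to $f(x,u)$. So Lemma~\ref{lem:limit} applies with $X=[-1,1]$, where $\psi^N_{m,0}$ is the coefficient of $x^m$ above and $\psi^N_{m,n}=0$ for $n\ge1$. Collecting equal powers of $x$ gives \eqref{eq:real}.
\hfill$\square$

\medskip

Both limit theorems come from the next observation.

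\begin{lemma}\label{lem:stoch}
Let $I$ be countable, and let $\varphi_i\in\mathcal P(L)$, $i\in I$, satisfy $\sum_i\varphi_i(e)<\infty$. Let $b(i,j)\ge0$, $i,j\in I$, satisfy $\sum_jb(i,j)=1$ for each $i$, and put $\widetilde\varphi_j=\sum_ib(i,j)\varphi_i$. Then
$$
\sum_j\|\widetilde\varphi_j-\varphi_j\|\le2\sum_i\big(1-b(i,i)\big)\varphi_i(e).
$$
\end{lemma}

\begin{proof}
Apply the triangle inequality to $\widetilde\varphi_j-\varphi_j=\sum_i(b(i,j)-\delta_{ij})\varphi_i$. Then use $\|\varphi_i\|=\varphi_i(e)$ and $\sum_j|b(i,j)-\delta_{ij}|=2(1-b(i,i))$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:reallim}:}

The formula for $\varphi_n$ follows by differentiating \eqref{eq:real}. Write
$$
x^n=\sum_{k}b(n,k)c_k(d,x),
$$
where $b(n,k)=0$ for $k>n$. Since $(\xi\cdot\eta)^n$ is positive definite, Theorem~\ref{thm:realfin} for the trivial group gives $b(n,k)\ge0$, and $x=1$ gives $\sum_kb(n,k)=1$. A comparison of leading coefficients yields
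$$
b(n,n)=\frac{(2\lambda)_n}{2^n(\lambda)_n}=\prod_{j=0}^{n-1}\Big(1-\frac{j}{d-1+2j}\Big)\ge1-\frac{n(n-1)}{2(d+1)}.
$$
The orthogonal expansion of the uniformly convergent series \eqref{eq:real} can be computed term by term, so $\varphi_{k,d}=\sum_nb(n,k)\varphi_n$. The inequality now follows from Lemma~\ref{lem:stoch}, and its right-hand side tends to $0$ by dominated convergence.
\hfill$\square$

\section{Proofs for the complex Hilbert sphere}

We now work on the torus $\T^N$, with coordinatewise multiplication and Haar probability measure $dt$. Its characters are $t^k=t_1^{k_1}\cdots t_N^{k_N}$, $k\in\Z^N$.

\begin{lemma}\label{lem:fourier}
If $f\in\mathcal P(\Omega_\infty,L)$ and $k\in\Z^N$, then
$$
a_k(u)=\int_{\T^N}f(M(t),u)\,t^{-k}\,dt
$$
is a positive definite function on $L$.
\end{lemma}

\begin{proof}
For finite families $u_i\in L$, $c_i\in\C$, the invariance of $dt$ gives
$$
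\sum_{i,j}a_k(u_i^{-1}u_j)c_i\overline{c_j}=\int_{\T^N}\!\int_{\T^N}\sum_{i,j}f(M(s\overline t),u_i^{-1}u_j)\,c_is^{-k}\,\overline{c_jt^{-k}}\,ds\,dt.
$$
Here $M(s\overline t)$ is the scalar product of the unit vectors $s/\sqrt N$ and $t/\sqrt N$. A Riemann sum with the same uniform grid for $s$ and $t$ is therefore a quadratic form of the kernel \eqref{eq:kernel} at the points $(s/\sqrt N,u_i)$, and so it is non-negative. The integrand is continuous, so the integral is non-negative too.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}

Assume (ii). The series converges uniformly by \eqref{eq:CS}, and each kernel $\varphi_{m,n}(u^{-1}v)(\xi\cdot\eta)^m(\overline{\xi\cdot\eta})^n$ is a product of positive definite kernels. This gives (i).

Assume (i). For $z\in\D$ the Poisson kernel
$$
P_z(w)=\frac{1-|z|^2}{|w-z|^2}=\sum_{j\ge0}z^jw^{-j}+\sum_{j\ge1}\overline z^jw^j,\qquad w\in\T,
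$$
is a probability density on $\T$ with mean $\int_\T wP_z(w)\,dw=z$. By \eqref{eq:LLN},
$$
f_N(z,u):=\int_{\T^N}f(M(t),u)\,P_z(t_1)\cdots P_z(t_N)\,dt\longrightarrow f(z,u),\qquad N\to\infty.
$$
For $k\in\Z^N$ put $k_\pm=\sum_l\max(\pm k_l,0)$. Multiplying the $N$ series, we get
$$
P_z(t_1)\cdots P_z(t_N)=\sum_{k\in\Z^N}z^{k_+}\overline z^{k_-}t^{-k},
$$
with absolute and uniform convergence in $t$. Termwise integration gives
$$
f_N(z,u)=\sum_{m,n=0}^\infty\psi^N_{m,n}(u)z^m\overline z^n,\qquad\mbox{where}\quad\psi^N_{m,n}=\sum_{k_+=m,\;k_-=n}a_k.
$$
The last sum is finite, so $\psi^N_{m,n}$ is positive definite by Lemma~\ref{lem:fourier}. Since $f_N(r,e)$ is an average of values of $f(\cdot,e)$, we also have
$$
\sum_{m,n=0}^\infty\psi^N_{m,n}(e)=\lim_{r\uparrow1}f_N(r,e)\le\|f(\cdot,e)\|,
$$
where the equality holds by monotone convergence. Lemma~\ref{lem:limit} with $X=\overline\D$ now gives (ii).
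\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:cplim}:}

The coefficients in \eqref{eq:main} are bounded, so the series may be differentiated term by term in $\D$. This gives the formula for $\varphi_{m,n}$, and with it their uniqueness.

Theorem~\ref{thm:cpfin} for the trivial group shows that
$$
z^m\overline z^n=\sum_{k,l}b(m,n;k,l)R^{q-2}_{k,l}(z)
$$
with $b(m,n;k,l)\ge0$, and $z=1$ gives $\sum_{k,l}b(m,n;k,l)=1$. By \eqref{eq:disc}, $R^{q-2}_{m,n}$ is a linear combination of the monomials $z^{m-j}\overline z^{n-j}$, $0\le j\le\min(m,n)$. For $m\ge n$ the coefficient of $z^m\overline z^n$ is $(m+q-1)_n/(q-1)_n$. Inverting this triangular system, we find
$$
b(m,n;m,n)=\frac{(q-1)_n}{(m+q-1)_n}=\prod_{j=0}^{n-1}\Big(1-\frac{m}{m+q-1+j}\Big)\ge1-\frac{mn}{q}.
$$
By conjugation the same lower bound holds for $m<n$. As \eqref{eq:main} converges uniformly, its orthogonal expansion can be computed term by term:
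$$
\varphi^{q-2}_{k,l}=\sum_{m,n}b(m,n;k,l)\varphi_{m,n}.
$$
Lemma~\ref{lem:stoch}, with pairs as indices, gives the inequality. Its right-hand side tends to $0$ by dominated convergence.
\hfill$\square$

\begin{rem}{\rm
Schoenberg's proof for $\S^\infty$ depends on the limit $c_n(d,x)\to x^n$, $|x|<1$, being uniform in $n$. As observed at the end of \cite{BPP}, the same route to Theorem~\ref{thm:main} calls for the limit $R^{q-2}_{m,n}(z)\to z^m\overline z^n$, $z\in\D$, to be uniform in $m$ and $n$. No such estimate is needed above, because the Poisson average of the character $t^k$ is exactly the monomial $z^{k_+}\overline z^{k_-}$. The only approximation is that of $f$ by $f_N$, and for this continuity suffices.

The proofs of Theorems~\ref{thm:real} and~\ref{thm:main} make no use of local compactness, so both theorems hold for every topological group $L$.
}\end{rem}

\begin{thebibliography}{99}

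\bibitem{AAR} G.~E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, Cambridge, 1999.

\bibitem{BCR} C. Berg, J.~P.~R. Christensen and P. Ressel, \emph{Harmonic Analysis on Semigroups}, Graduate Texts in Mathematics 100, Springer, New York, 1984.

\bibitem{BPP0} C. Berg, A.~P. Peron and E. Porcu, Orthogonal expansions related to compact Gelfand pairs, \emph{Expo. Math.} {\bf 36} (2018), 259--277.

\bibitem{BPP} C. Berg, A.~P. Peron and E. Porcu, Schoenberg's theorem for real and complex Hilbert spheres revisited, \emph{J. Approx. Theory} {\bf 228} (2018), 58--78. References in the text are to the version of January 2017, arXiv:1701.07214.

\bibitem{BP} C. Berg and E. Porcu, From Schoenberg coefficients to Schoenberg functions, \emph{Constr. Approx.} {\bf 45} (2017), 217--241.

\bibitem{Be} S. Bernstein, D\'emonstration du th\'eor\`eme de Weierstrass fond\'ee sur le calcul des probabilit\'es, \emph{Comm. Soc. Math. Kharkov} (2) {\bf 13} (1912), 1--2.

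\bibitem{Bi} N.~H. Bingham, Positive definite functions on spheres, \emph{Proc. Cambridge Philos. Soc.} {\bf 73} (1973), 145--156.

\bibitem{CR} J.~P.~R. Christensen and P. Ressel, Positive definite kernels on the complex Hilbert sphere, \emph{Math. Z.} {\bf 180} (1982), 193--201.

\bibitem{DP} S.~S. Damase and J.~E. Pascoe, Complete discrete Schoenberg--Delsarte theory for homogeneous spaces, arXiv:2602.09010 (2026).

\bibitem{H} C.~S. Herz, Fonctions op\'erant sur les fonctions d\'efinies-positives, \emph{Ann. Inst. Fourier} {\bf 13} (1963), 161--180.

\bibitem{Kh} A. Khare, The entrywise calculus and dimension-free positivity preservers, with an Appendix on sphere packings, arXiv:2511.08406 (2025).

\bibitem{Ko} D. Khoshnevisan, Schoenberg's theorem via the law of large numbers, arXiv:math/0504603 (2005).

\bibitem{MP} V.~A. Menegatto and A.~P. Peron, Positive definite kernels on complex spheres, \emph{J. Math. Anal. Appl.} {\bf 254} (2001), 219--232.

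\bibitem{MNPR} J. M{\o}ller, M. Nielsen, E. Porcu and E. Rubak, Determinantal point process models on the sphere, \emph{Bernoulli} {\bf 24} (2018), 1171--1201.

\bibitem{S} I.~J. Schoenberg, Positive definite functions on spheres, \emph{Duke Math. J.} {\bf 9} (1942), 96--108.

\end{thebibliography}

\end{document}
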